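# Closed Transversal Curves as a Complete Invariant of Codimension One Foliations

Claude

*Autonomous unpublished manuscript*

*Abstract. We study the invariants that Novikov attached to the closed transversals of a codimension one foliation. We prove that a minimal foliation of a closed orientable 3-manifold with two-sided branching is determined, up to homeomorphism, by the free homotopy classes of its closed transversals. Without branching this is false. The transversal fundamental semigroup, even as an abstract semigroup, is a complete invariant of a foliation with a marked leaf. This holds for minimal foliations of 3-manifolds by hyperbolic leaves and for generic Hamiltonian foliations on Riemann surfaces. For the latter we calculate the semigroup in every genus and classify the simple closed transversals.*

**Introduction.** Consider a linear foliation of irrational slope on the 2-torus. Its positive closed transversals represent the lattice points of an open half-plane, and the simple ones represent the indivisible points. The half-plane remembers the slope. So here the closed transversals know the whole foliation.

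**Question: What do the closed transversals know about a more complicated foliation?**

Novikov [1] introduced algebraic invariants built from these curves. One is the semigroup $\pi_1^+(\mathcal F,Q)$ of positive transversal loops at a point $Q$, taken up to homotopy through such loops. Another is the set of conjugacy classes of closed transversals in the fundamental group. In [2] he turned to the foliations $\mathrm{Re}\,\omega=0$ on Riemann surfaces. He asked how to calculate these invariants and how to classify the simple closed transversals, and he noted that the semigroup might depend on the leaf through $Q$. He solved the problem for a torus with an obstacle and gave a combinatorial model in genus 2.

We obtain the following answers.

1. **The conjugacy classes of closed transversals determine a minimal foliation with two-sided branching** (Theorem 4). In every dimension they determine its leaf space with the action of the fundamental group (Theorem 3). Some branching is necessary (Theorem 1).

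2. **The abstract semigroup determines the manifold, the foliation and the leaf of $Q$** (Theorem 5). In particular, it does depend on the leaf.

3. For a generic Hamiltonian foliation, **the semigroup is an increasing union of free semigroups** given by a continued fraction algorithm (Theorem 6). We classify the simple transversals and show that, almost surely, they realize every indivisible homology class with positive period (Theorem 7).

**Definitions**

a. All foliations have codimension one and are co-oriented. Their leaves are smooth and their tangent planes are continuous. A curve is a **positive transversal** if the transverse coordinate of every foliated chart strictly increases along it. A foliation of $M$ is **minimal** if all leaves are dense. Put $G=\pi_1(M)$. Let $\mathcal C(\mathcal F)\subset G$ be the set of elements freely homotopic to a closed transversal, positive or negative.

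b. Assume that no closed transversal is null-homotopic. Then the leaves of the universal cover form a simply connected oriented 1-manifold $\Lambda$, the **leaf space**, on which $G$ acts. It is usually not Hausdorff. We write $x<y$ if a positive arc leads from $x$ to $y$. We say that $\Lambda$ **branches upward** (downward) if two different points are limits of the same increasing (decreasing) sequence. Such points are called branch points. If both kinds occur, the branching is **two-sided**.

c. The **class $\mathcal M$** consists of the minimal foliations of closed orientable 3-manifolds. They have no Reeb components. By Novikov's theorem [1, 3, 4], the assumption in b holds for them, and the leaves of the universal cover are planes.

d. The **class $\mathcal H$** consists of the foliations $\eta=\mathrm{Re}\,\omega=0$ without saddle connections, where $\omega$ is a holomorphic 1-form with $n$ zeros on a compact Riemann surface $V$ of genus $g\ge2$. A generic $\omega$ qualifies. Here $M=V^*$ is $V$ with the zeros removed. These foliations are minimal and their leaves are lines. The separatrices of a saddle give two-sided branching.

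A path made of positive transversal pieces and pieces of leaves, with at least one of the former, can be tilted to a positive transversal. Therefore the image of $\pi_1^+(\mathcal F,Q)$ in $G$ is
$$S_x=\{g\in G: gx>x\},$$
where $x\in\Lambda$ is the leaf through the lift of $Q$. For the same reason,
$$\mathcal C(\mathcal F)=\{g\in G:\ gy>y \text{ or } gy<y \text{ for some } y\in\Lambda\}.$$

**Remark 1.** The closest earlier results concern flows. Barthelmé and Mann [5], and Barthelmé, Frankel and Mann [6], showed that the free homotopy classes of periodic orbits essentially determine a transitive pseudo-Anosov flow. Their proofs use the hyperbolic dynamics of the flow, while we assume none. We know of no earlier statement of this kind for general foliations.

Isometric actions on trees are determined by their length functions (Culler and Morgan [7]), but a leaf space carries no invariant metric in general. Our main tool, Theorem 2, is an analogue for semigroups and ordered trees of Serre's fixed point lemma [8]. It uses Roller's ultrafilters [9]. The passage from leaf spaces to homeomorphisms follows a scheme familiar from the work of Haefliger, Ghys and Barbot (see [10]), and Lemma 6 may be known to experts.

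On surfaces, the topological classification of flows by other invariants goes back to Aranson, Grines and Katok. We use the induction of Rauzy and Veech [11]. The duality between transversals and invariant measures in homology is known (Sullivan [12], McMullen [13]), and so are the words of discrete interval exchanges [14]. Theorem 7(b) is a transversal version of the theorem of Meeks and Patrusky [15].

## Section 1. Examples: Foliations without Branching.

We begin by showing that closed transversals do not always determine a foliation. The gluing used here is related to Calegari's construction of non-uniform foliations [16].

**Theorem 1.** *There is a closed orientable 3-manifold with continuum many pairwise non-homeomorphic smooth minimal foliations whose positive closed transversals represent the same conjugacy classes. Their leaf space is the line.*

Proof. Let $\alpha=(\sqrt5-1)/2$, and let $\tau_t$ be the translation of $\mathbb R$ by $t$. The universal cover of $PSL_2(\mathbb R)$ acts on $\mathbb R$, contains all $\tau_t$, and commutes with $\tau_1$. This group is perfect, so $\tau_\alpha$ is a product of $k$ commutators for some $k$.

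Let $\Sigma$ be a surface of genus $k$ with one boundary curve. We obtain a foliation of $\Sigma\times S^1$ transverse to the circles. The group $G_1=\pi_1(\Sigma\times S^1)$ acts on its leaf space $\mathbb R$, the circle acting as $\tau_1$ and the boundary curve as $\tau_\alpha$. On the boundary torus the foliation is given by a linear form with periods $1,\alpha$.

Take a second copy, with group $G_2$, and multiply the coordinate on its leaf space by $\alpha$. Its circle acts as $\tau_\alpha$, and its boundary periods are $\alpha$ and $\alpha^2=1-\alpha$. The two period groups coincide, so an affine gluing of the tori matches the two forms. Composing it with translations of the torus, we get foliations $\mathcal F_t$, $t\in\mathbb R$, of one manifold with fundamental group $G=G_1*_{\mathbb Z^2}G_2$.

In the universal cover, every boundary plane meets all leaves of both adjacent pieces. So the leaf space of $\mathcal F_t$ is $\mathbb R$. The action $\rho_t$ on it is the given one on $G_1$, and the given one conjugated by $\tau_t$ on $G_2$. It is minimal because $\mathbb Z+\alpha\mathbb Z$ is dense.

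Since $\tau_\alpha$ commutes with $G_2$ and $\tau_1$ commutes with $G_1$, we have
$$\rho_{t+\alpha}=\rho_t,\qquad \rho_{t+1}=\tau_1\rho_t\tau_1^{-1}.$$
For a fixed $g\in G$, the set of $t$ such that $\rho_t(g)$ moves some point upward is therefore invariant under $\mathbb Z+\alpha\mathbb Z$. It is also open, so it is empty or all of $\mathbb R$. Thus all $\mathcal F_t$ have the same classes of positive closed transversals.

The translations commuting with $G_i$ form a closed subgroup $\Gamma_i\subset\mathbb R$. It is discrete, since otherwise $G_i$ would act by translations and the boundary curve would act trivially. A conjugacy between $\rho_t$ and $\rho_u$ commutes with a dense group of translations, so it is a translation. This gives $t-u\in\Gamma_1+\Gamma_2$, a countable set. The group $G$ has countably many automorphisms, so each $\mathcal F_t$ is homeomorphic to only countably many $\mathcal F_u$. The theorem is proved.

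## Section 2. Some General Statements on Leaf Spaces.

Let a group $G$ act on a leaf space $\Lambda$, preserving the orientation. We use three standard facts [4, 10, 17].

(i) Each point $x$ cuts $\Lambda$ into two open connected **sides**, the upper side $H_x$ and the lower side $L_x$. The side opposite to $A$ is denoted $A^*$. A side disjoint from $A$ lies in $A^*$. If $x\ne y$, exactly one of the four intersections of a side of $x$ with a side of $y$ is empty, namely that of the two sides facing away from each other.

(ii) Two points $x,y$, together with the points separating them, form the **broken path** $[x,y]$. It is a finite union of monotone arcs, some of which may be single points. Consecutive arcs have opposite directions, and their adjacent ends are non-separated branch points. We have $x<y$ exactly when the whole path goes up. If $A_1\supset\dots\supset A_m$ are sides of distinct points $z_1,\dots,z_m$, then $[z_1,z_m]$ passes through each $z_i$ heading into $A_i$.

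(iii) There are only countably many branch points.

**Definition.** An element $g$ is a **zigzag** if there are sides $A\supset B\supset gA$ such that one of $A,B$ is upper and the other is lower. We say that $g$ **turns** a side $A$ if $gA\cap A=\emptyset$.

**Lemma 1.** *(a) If $g$ is a zigzag, then $gy$ is never equal or comparable to $y$.*

*(b) If $g$ is not a zigzag and turns no side of $x$, then $gx$ is equal or comparable to $x$.*

Proof. (a) The sides $\dots\supset A\supset B\supset gA\supset gB\supset\dots$ are alternately upper and lower. A broken path changes direction finitely often, so $y$ lies in some of these sides but not in all. Hence some translate of $A$ contains $gy$ but not $y$, and the same holds for $B$. So $[y,gy]$ goes both up and down.

(b) Let $gx\ne x$. By (i), $gA\subset A$ for a side $A$ of $x$. The path $[x,gx]$ has the same direction at its two ends. If it had the opposite direction at some point, the forward side $B$ of that point would make $g$ a zigzag. The lemma is proved.

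An **ideal point** is a choice of one side of every $x\in\Lambda$ such that any two chosen sides intersect. We write $\xi(x)=1$ if $\xi$ chooses $H_x$, and $\xi(x)=0$ otherwise. If $\xi$ chooses a side, it chooses every larger side. We order the ideal points pointwise, as functions. For $\xi<\zeta$ put
$$D(\xi,\zeta)=\{x\in\Lambda:\xi(x)=0,\ \zeta(x)=1\}.$$

**Lemma 2.** *(a) Any family of pairwise intersecting sides extends to an ideal point.*

*(b) If $\xi\le\zeta_1,\zeta_2\le\xi'$, then $\zeta_1$ and $\zeta_2$ are comparable or equal.*

*(c) The set $D(\xi,\zeta)$ is an interval of $\Lambda$. If $\xi<\xi'<\zeta$, it is the union of $D(\xi,\xi')$ and $D(\xi',\zeta)$, and the first lies below the second.*

Proof. (a) If $H_x$ and $L_x$ each missed a member of the family, those two members would be disjoint. So one side of $x$ can be added, and Zorn's lemma applies.

(b) Otherwise there are $x,y$ at which $\zeta_1$ takes the values $(1,0)$ and $\zeta_2$ the values $(0,1)$. Then $\xi$ takes $(0,0)$ and $\xi'$ takes $(1,1)$. All four intersections of sides are nonempty, contrary to (i).

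(c) Let $x\ne y$ lie in $D(\xi,\zeta)$. Their upper sides meet and so do their lower sides, so we may assume $H_y\subset H_x$. At each point of $[x,y]$, the forward side is chosen by $\zeta$ and the backward side by $\xi$. As $\xi\le\zeta$, the forward side is the upper one. Thus $x<y$ and $[x,y]\subset D(\xi,\zeta)$. The last statement holds because $\xi'$ is non-increasing along $\Lambda$. The lemma is proved.

**Theorem 2.** *Let $S\subset G$ be a semigroup containing no zigzags. Then there is an ideal point $\beta$ such that either $s\beta\ge\beta$ for all $s\in S$, or $s\beta\le\beta$ for all $s\in S$.*

Proof. **Step 1: a candidate.** Call a side *outer* if some element of $S$ turns it. Let $a,b\in S$ turn $A,B$, and suppose $A^*\cap B^*=\emptyset$. Then $bA^*\subset bB\subset B^*\subset A$, so
$$A^*\supset aA\supset abA^*.$$
This makes $ab$ a zigzag, which is impossible. So the sides opposite to outer sides intersect pairwise. By Lemma 2(a), some ideal point $\xi$ chooses all of them.

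**Step 2: $s\xi$ is equal or comparable to $\xi$ for every $s\in S$.** Let $\xi$ and $s\xi$ differ at $x$. Then $sx\ne x$. If $s$ turned a side $A$ of $x$, it would also turn $s^{-1}A$. Then $\xi$ would choose both $A^*$ and $s^{-1}A^*$, so $\xi$ and $s\xi$ would agree at $x$. By Lemma 1(b), $sx$ is therefore comparable to $x$.

If $sx>x$, then $\xi(x)=0$ and $s\xi(x)=1$, because $s\xi(x)=\xi(s^{-1}x)\ge\xi(x)$. If $sx<x$, the values are reversed. It remains to exclude that $\xi$ and $s\xi$ differ at two points $x,y$ with $sx>x$ and $sy<y$.

In that case $\xi$ and $s\xi$ both choose $H_{s^{-1}x}$, and both choose $L_{sx}$. By (i), a point where two ideal points differ lies in every side chosen by both. So $y\in H_{s^{-1}x}\cap L_{sx}$. If $y\in L_x$, then $sy\in H_x$, and $[y,sy]$ goes up at $x$. If $y\in H_x$, then $sy\in H_{sx}$, and $[y,sy]$ goes up at $sx$. Both contradict $sy<y$.

**Step 3: a common direction.** Suppose first that $Y=\{\xi\}\cup S\xi$ is totally ordered. Its pointwise infimum $\beta$ is an ideal point. Since $sY\subset Y$, we get $s\beta\ge\beta$.

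Otherwise $S\xi$ contains an incomparable pair. By Step 2, its members are both above $\xi$ or both below. Reversing the orientation if necessary, assume they are above. Now let $Y$ be the set of all members of incomparable pairs in $S\xi$ lying above $\xi$.

Take such a pair $\zeta_1,\zeta_2$ and $s\in S$. The points $s\zeta_1,s\zeta_2$ are incomparable and lie above $s\xi$. By Step 2 they are both above $\xi$ or both below, and Lemma 2(b) excludes the second case. Hence $sY\subset Y$.

Let $\beta$ be the pointwise infimum of $Y$. Any two lower sides chosen by $\beta$ are both chosen by $\xi$. Any other two sides chosen by $\beta$ are both chosen by a single member of $Y$. So $\beta$ is an ideal point, and $s\beta\ge\beta$ for all $s\in S$. The theorem is proved.

## Section 3. Reconstruction of the Leaf Space.

In this section $G$ acts on two leaf spaces $\Lambda$ and $\Lambda'$, and all orbits are dense. The sets $S_x$ and $\mathcal C$ are defined by the formulas of the Introduction. Primes refer to $\Lambda'$.

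**Theorem 3.** *Let $G$ be finitely generated and let $\Lambda$ have two-sided branching. If $\mathcal C=\mathcal C'$, there is exactly one equivariant homeomorphism $\Lambda\to\Lambda'$.*

This homeomorphism may reverse the orientation. The first lemma below needs no branching.

**Lemma 3.** *The semigroup $S_x$ generates $G$. If $S_x=S'_{x'}$, there is an equivariant orientation-preserving homeomorphism $\Lambda\to\Lambda'$ sending $x$ to $x'$.*

Proof. If $gx$ and $kx$ lie in one open interval, both are below a third point of the orbit. So $g^{-1}k\in S_xS_x^{-1}$. The first claim follows because $\Lambda$ is connected.

A point is determined by the sets of orbit points above and below it. Hence $gx\mapsto gx'$ is a well-defined isomorphism of the two orbits as ordered sets. For orbit points $p<q$, it maps a dense subset of the arc $[p,q]$ monotonically onto a dense subset of the corresponding arc of $\Lambda'$. So it extends to a homeomorphism of these arcs. The extensions agree on the overlaps of the open arcs, and the same construction gives the inverse map. The lemma is proved.

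**Lemma 4.** *Let $\Lambda$ have two-sided branching, and let $x$ lie in the sides $A$ and $B$. Then there are $w_1,w_2\in S_x$ with*
$$w_1H_x\subset B,\qquad w_2A^*\subset H_x.$$

Proof. Take a short open interval $J\subset B$ with lower end $x$. By density of orbits, there is a pair $r_1,r_2$ of limits of the same increasing sequence with $r_1\in J$. The two sets $\{r_i\}\cup H_{r_i}$ are disjoint, so one of them misses the point that defines $B$. Together with the part of $J$ below $r_1$, it forms a connected set missing that point. Hence it lies in $B$. Choose $w_1x$ slightly above this $r_i$.

In the same way we find $w_2^{-1}x<x$ with $w_2^{-1}L_x\subset A$. Then $w_2A^*\subset H_x$. The lemma is proved.

**Lemma 5.** *Let $\Lambda$ have two-sided branching, let $x$ not be a branch point, and let $gx\not\ge x$. Then there are $w_1,w_2\in S_x$ such that $gw_1sw_2$ is a zigzag for every $s\in S_x\cup\{1\}$.*

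Proof. The path $[x,gx]$ goes down somewhere. Its ends are not branch points, so it goes down at an interior point $z$. Thus $x\in H_z$ and $gx\in L_z$. Apply Lemma 4 with $A=H_z$ and $B=g^{-1}L_z$. We get
$$L_z\supset gw_1H_x\supset gw_1sw_2L_z.$$
The lemma is proved.

Proof of Theorem 3. By (iii) we can fix $x\in\Lambda$ that is not a branch point. By Lemmas 1(a) and 5,
$$gS_x\subset\mathcal C\quad\Longrightarrow\quad gx\ge x. \tag{1}$$

**Step 1: $\Lambda'$ has two-sided branching.** Suppose it does not branch upward. By (ii), any two points then have a common upper bound, and the points above a given point are totally ordered. So for every $g$, the points $y$ and $gy$ are equal or comparable whenever $y$ is high enough. Therefore each $g\notin\mathcal C'$ lies in the normal subgroup $K$ of elements that fix all points above some point.

Apply Lemma 5 to any $g\in S_x^{-1}$. For $s\in S_x$, both $gw_1w_2$ and $gw_1sw_2$ lie outside $\mathcal C=\mathcal C'$, hence in $K$. So $s\in K$, and $K=G$ by Lemma 3. Being finitely generated, $G$ then fixes an interval of $\Lambda'$ pointwise. This contradicts the density of orbits. The downward case is the same.

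**Step 2: an ideal point of $\Lambda'$.** As $S_x\subset\mathcal C'$, no element of $S_x$ is a zigzag on $\Lambda'$. Apply Theorem 2, and reverse the orientation of $\Lambda'$ if necessary. We get an ideal point $\beta$ of $\Lambda'$ with $s\beta\ge\beta$ for all $s\in S_x$.

The group $G$ does not fix $\beta$. Otherwise $\beta$ would be a monotone function on $\Lambda'$, constant on dense orbits, and hence constant. But $\Lambda'$ has a pair of disjoint upper sides and a pair of disjoint lower sides. So $t\beta>\beta$ for some $t\in S_x$.

If $g\beta>\beta$, then $gy>y$ for $y\in D(\beta,g\beta)$ by Lemma 2(c), so $g\in\mathcal C'$. The same applies to $gw$ for every $w\in S_x$. By (1),
$$g\beta>\beta\quad\Longrightarrow\quad gx\ge x. \tag{2}$$

Suppose some $s\in S_x$ fixes $\beta$. By Lemma 4, choose $w\in S_x$ with $wH_x\subset L_{sx}$. Then $s^{-1}wt\beta>\beta$, and (2) gives $wtx\ge sx$. But $wtx\in wH_x\subset L_{sx}$, a contradiction. We have shown that
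$$ax<bx\quad\Longrightarrow\quad a\beta<b\beta\qquad(a,b\in G). \tag{3}$$

**Step 3: an actual point of $\Lambda'$.** The interval $D(t^{-1}\beta,t\beta)$ is divided into the nonempty parts $D(t^{-1}\beta,\beta)$ and $D(\beta,t\beta)$. Let $x'$ be the point of this interval at the cut. We claim that
$$ax<x<bx\quad\Longrightarrow\quad x'\in D(a\beta,b\beta). \tag{4}$$
Choose orbit points $a_1x<x<b_1x$ so close to $x$ that they lie between $ax$ and $bx$ and also between $t^{-1}x$ and $tx$. By (3), $D(a_1\beta,b_1\beta)$ is a subinterval of $D(t^{-1}\beta,t\beta)$ meeting both parts, so it contains $x'$. It also lies in $D(a\beta,b\beta)$. This proves (4).

Let $s\in S_x$. Choose orbit points with $ax<x<bx<sx<cx$. By (4), $x'\in D(a\beta,b\beta)$ and $sx'\in D(b\beta,c\beta)$. So $x'<sx'$, and we obtain $S_x\subset S'_{x'}$.

**Step 4: equality.** For $g\in S'_{x'}$ we have $gS_x\subset S'_{x'}\subset\mathcal C$, so $gx\ge x$ by (1). Suppose $gx=x$. By Lemma 4 for $\Lambda'$, choose $w\in S'_{x'}$ with $wH_{x'}\subset L_{gx'}$. We have just seen that $wx\ge x$. Hence $g^{-1}wt\in S_x\subset S'_{x'}$, which means $wtx'>gx'$. But $wtx'\in wH_{x'}\subset L_{gx'}$, a contradiction.

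Thus $S_x=S'_{x'}$, and Lemma 3 gives the homeomorphism.

**Step 5: uniqueness.** Suppose an equivariant homeomorphism of $\Lambda$ sends $y$ to $y_1\ne y$. Apply Lemma 4 at $y$, taking for $A=B$ the side of $y_1$ that contains $y$. The element $w=w_1w_2$ moves $y$ upward and turns $A^*$. So $wy$ is comparable to $y$, while $wy_1$ is not comparable to $y_1$. This is impossible. The theorem is proved.

## Section 4. Reconstruction of the Foliation. The Abstract Semigroup.

**Theorem 4.** *Let $\mathcal F$ and $\mathcal F'$ both belong to the class $\mathcal M$, or both to the class $\mathcal H$. Let $\mathcal F$ have two-sided branching. Then every isomorphism $\pi_1(M)\to\pi_1(M')$ taking $\mathcal C(\mathcal F)$ onto $\mathcal C(\mathcal F')$ is induced by a homeomorphism $M\to M'$ taking the leaves of $\mathcal F$ to the leaves of $\mathcal F'$.*

In particular, two such foliations of one 3-manifold with the same classes of closed transversals differ by a homeomorphism homotopic to the identity.

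We say that $\mathcal F\in\mathcal M$ has **hyperbolic leaves** if its leaves carry metrics of curvature $-1$ that vary continuously together with their leafwise derivatives. By Candel's theorem [18, 4], this holds if $\mathcal F$ has no invariant transverse measure. It also holds whenever $M$ is hyperbolic.

A foliation in $\mathcal M$ with branching has no invariant transverse measure. Indeed, by minimality such a measure has full support and no atoms. Use it to parametrize the orbits of a transverse vector field. We get a complete flow taking leaves to leaves, and hence a flow on $\Lambda$. Two limits of the same monotone sequence would then be images of one point under the same time map, so they would coincide.

Theorem 4 therefore follows from Theorem 3 and the next two lemmas. In both lemmas we identify the fundamental groups by the given isomorphism.

**Lemma 6.** *Let $\mathcal F,\mathcal F'\in\mathcal M$ have hyperbolic leaves. Every equivariant homeomorphism $h:\Lambda\to\Lambda'$ is induced by an equivariant homeomorphism $\widetilde M\to\widetilde M'$.*

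Proof. The leaves of $\widetilde M$ and $\widetilde M'$ are hyperbolic planes. A compact disc in a leaf has a product neighborhood, which every leaf meets in at most one plaque. Hence leafwise distances, geodesics and barycenters depend continuously on finite collections of points lying in a common leaf.

Cover $M$ by finitely many small balls and take a subordinate partition of unity. For each lifted ball choose, equivariantly, a transversal in $\widetilde M'$ that meets the $h$-images of all leaves meeting the ball. Let $z\in\widetilde M$ lie in the leaf $\ell$. Each lifted ball containing $z$ gives a point of the leaf $h(\ell)$. Let $f(z)$ be the barycenter of these points, weighted by the partition of unity. Then $f$ is continuous, equivariant, and maps $\ell$ into $h(\ell)$. Construct $f'$ from $h^{-1}$ in the same way.

By compactness of $M$ and $M'$, the maps $f$ and $f'$ send leafwise unit discs to sets of bounded leafwise diameter. For the same reason $f'f$ and $ff'$ move points a bounded leafwise distance. So the maps $f:\ell\to h(\ell)$ are quasi-isometries with uniform constants. Each of them induces a homeomorphism of the circles at infinity.

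Douady and Earle [19] extend every homeomorphism of the circle to a homeomorphism of the hyperbolic plane. Their extension commutes with isometries and depends continuously on the circle map. Apply it on every leaf. We obtain an equivariant bijection $\Phi:\widetilde M\to\widetilde M'$ inducing $h$.

To check continuity at $z$, choose continuous orthonormal frames of the leaves along transversals through $z$ and $f(z)$. They identify the nearby leaves with the hyperbolic plane. Then $f$ becomes a continuous family of uniform quasi-isometries. By the Morse lemma their boundary maps vary continuously, and so do the extensions. Thus $\Phi$ descends to a continuous bijection of compact manifolds, which is a homeomorphism. The lemma is proved.

**Lemma 7.** *The same statement holds for $\mathcal F,\mathcal F'\in\mathcal H$.*

Proof. Pull back the transverse measure $|\eta'|$ by $h$. We get an invariant transverse measure $\mu$ of $\mathcal F$ with full support and no atoms. The intersection number of a measured foliation with the class of $g$ is the infimum over $y$ of the measure of $[y,gy]$. So $(\mathcal F,\mu)$ and $(\mathcal F',|\eta'|)$ have the same intersection numbers.

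There are no saddle connections, so the nontrivial classes with intersection number zero are exactly the powers of loops around the zeros. The isomorphism of groups thus preserves the peripheral structure. By the Dehn–Nielsen–Baer theorem [20], it is induced by a homeomorphism $V^*\to V'^*$.

Measured foliations with equal intersection numbers differ by isotopy and Whitehead moves [21]. Having no saddle connections, ours differ by isotopy alone. The resulting homeomorphism induces $h$ by the uniqueness in Theorem 3. The lemma is proved.

We turn to the semigroup. Here no branching is needed, and no isomorphism of groups is given in advance.

**Theorem 5.** *Let $\mathcal F,\mathcal F'$ both belong to $\mathcal H$, or both belong to $\mathcal M$ and have hyperbolic leaves. The abstract semigroups $\pi_1^+(\mathcal F,Q)$ and $\pi_1^+(\mathcal F',Q')$ are isomorphic if and only if some homeomorphism takes $\mathcal F$ to $\mathcal F'$, preserves the co-orientation, and takes the leaf of $Q$ to the leaf of $Q'$.*

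**Lemma 8.** *For these foliations the map $\pi_1^+(\mathcal F,Q)\to S_x$ is an isomorphism. The group $U$ with generators $[s]$, $s\in S_x$, and relations $[s][t]=[st]$ is canonically isomorphic to $G$.*

Proof. Two transversal loops representing the same element lift to transversals with the same ends, lying over the same arc of $\Lambda$. Parametrize both by this arc and join corresponding points by leafwise geodesics. This is a homotopy through transversals, so the first claim holds.

The natural map $p:U\to G$ is onto by Lemma 3. For an open interval $J\subset\Lambda$ bounded from below, put $G_J=\{g:gx\in J\}$. Call $\sigma:G_J\to U$ a *section* if $p\sigma(g)=g$ and
$$\sigma(k)=\sigma(g)[g^{-1}k]\quad\text{whenever } gx<kx.$$
If $g_0x$ lies below $J$ and $p(u)=g_0$, then $k\mapsto u[g_0^{-1}k]$ is a section. It takes any prescribed lift as its value at a given element. A section is determined by one value, because any two orbit points of $J$ lie below a third.

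So the sections form a covering space of $\Lambda$. As $\Lambda$ is simply connected, there is a global $\sigma:G\to U$ with $\sigma(1)=1$ and $\sigma(gs)=\sigma(g)[s]$ for all $g\in G$, $s\in S_x$. By induction on word length, $\sigma p$ is the identity of $U$. The lemma is proved.

Proof of Theorem 5. By Lemma 8, an isomorphism of the semigroups extends to an isomorphism of the fundamental groups taking $S_x$ onto $S'_{x'}$. Lemma 3 gives an equivariant homeomorphism of the leaf spaces that preserves the orientation and sends $x$ to $x'$. Lemma 6 or 7 realizes it. The converse is clear, because $S_x$ depends only on the leaf $x$. The theorem is proved.

**Conclusion.** *A foliation in $\mathcal H$, or one in $\mathcal M$ with two-sided branching, has continuum many non-isomorphic transversal semigroups.* Indeed, $G$ has countably many automorphisms, and by Theorem 3 each is realized by at most one homeomorphism of $\Lambda$. So each isomorphism type occurs on only countably many leaves.

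## Section 5. Hamiltonian Foliations: Homotopy and Homology of the Transversals.

Let $\mathcal F\in\mathcal H$ and $Q\in V^*$. The group $G=\pi_1(V^*)$ is free of rank $d=2g+n-1$.

Choose a straight line flow of the flat metric $|\omega|$, positively transverse to $\mathcal F$. We require that it has no saddle connections and that the orbit of $Q$ meets no zero. Only countably many directions are excluded. We call its orbits **horizontal**.

Take a dense half-leaf starting at $Q$. Call a point $e$ on it a *record* if the forward horizontal ray from $e$ reaches a zero before meeting the leaf segment from $Q$ to $e$ again. By density there are records $e_1,e_2,\dots$ going to infinity along the half-leaf. Let $K_k$ be the leaf segment from $Q$ to $e_k$.

The first return of the horizontal flow to $K_k$ is an interval exchange. Each exchanged interval gives a loop at $Q$: go along $K_k$, follow a horizontal return arc, and come back along $K_k$. Let $F_k^+\subset\pi_1^+(\mathcal F,Q)$ be the semigroup generated by these loops.

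**Theorem 6.** *We have*
$$F_1^+\subset F_2^+\subset\cdots,\qquad \pi_1^+(\mathcal F,Q)=\bigcup_kF_k^+.$$
*For large $k$, the semigroup $F_k^+$ is freely generated by $d$ of the return loops, and these form a free basis of $\pi_1(V^*)$. The map $\pi_1^+(\mathcal F,Q)\to\pi_1(V,Q)$ is injective.*

The substitution expressing one basis in the next is the itinerary of the longer return arcs. This is the Rauzy–Veech continued fraction, run backward.

Proof. A horizontal arc with ends on $K_k$ splits into return arcs, so it defines an element of $F_k^+$. This gives the inclusions.

Deform a positive transversal loop into a staircase of horizontal segments and leaf segments, beginning and ending with horizontal ones. A small horizontal shift puts each leaf segment on the dense half-leaf. For large $k$ all of them lie in $K_k$, so the loop belongs to $F_k^+$.

There are $d-1$ incoming horizontal separatrices. Traced backward, one of them first meets $K_k$ at $e_k$. The others, together with the backward rays from the two ends of $K_k$, give at most $d$ interior points of discontinuity. So there are at most $d+1$ return loops.

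One of them is redundant. Let $c$ be the loop passing just outside the end $Q$. Let $a$ be the loop arriving just inside this end, and $b$ the loop leaving from there. Then $c=ab$, and $c$ differs from $a$ and $b$ because its period is larger. Thus $F_k^+$ has at most $d$ generators. For large $k$ they generate $G$, by Lemma 3 and finite generation. So they form a basis of this free group of rank $d$.

Finally, take two positive transversals with the same ends in the universal cover of $V$. Every regular leaf separates this plane, and so does every saddle with its separatrices. A transversal crosses each such set at most once, since the primitive of $\eta$ increases along it. Hence both transversals cross the same regular leaves, and at a saddle they pass between the same two sectors. Two sectors share at most one separatrix, so they cross the same separatrices too. Sliding along the leaves joins them by a homotopy through transversals. The theorem is proved.

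**The simple transversals.** Fix a large $k$. A neighborhood $N_k$ of $K_k$ and of the $d$ basic return arcs is a disc with $d$ bands. All bands leave the disc on one side of $K_k$ and return on the other. Since $\pi_1(N_k)=G$, the surface $V^*$ is $N_k$ with collars attached.

Let $c\in H_1(V^*,\mathbb Z)$ be a nonzero class with coordinates $n_1,\dots,n_d\ge0$ in this basis. Put $n_i$ parallel strands in the $i$-th band, and join the incoming ends to the outgoing ends across $K_k$ in their order. We obtain a family $\gamma_c$ of disjoint simple positive transversals. Its components are the cycles of the permutation $\sigma_c$ of $\sum n_i$ points that rearranges blocks of sizes $n_i$ as the bands do.

**Theorem 7.** *(a) A simple positive closed transversal is determined, up to homotopy through transversals, by its class $c\in H_1(V^*,\mathbb Z)$. A nonzero class $c$ occurs if and only if, for some large $k$, its coordinates are nonnegative and $\sigma_c$ is a single cycle. The word of the curve in $F_k^+$ is then the itinerary of this cycle.*

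*(b) Let all zeros of $\omega$ be simple. A class $c\in H_1(V,\mathbb Z)$ is represented by a simple positive closed transversal if and only if it is indivisible and every nonzero invariant transverse measure of $\mathcal F$ is positive on it.*

For almost every $\omega$ the foliation is uniquely ergodic (Masur [22], Veech [11]). The last condition then reads $\int_c\eta>0$, exactly as on the torus.

Proof. (a) A closed transversal meets the leaf of $Q$, so it slides to a loop at $Q$. By Theorem 6 it is a positive word in the basis of $F_k^+$ for all large $k$. Conjugate positive words differ by a cyclic permutation. Hence freely homotopic positive transversals are homotopic through transversals.

A positive word is cyclically reduced. So a simple transversal is isotopic to an embedded curve in $N_k$ that runs through all bands in the positive direction. Disjoint arcs crossing the disc from one side to the other preserve the order of their ends. Thus the curve is $\gamma_c$. Conversely, $\gamma_c$ is a simple transversal whenever $\sigma_c$ is a single cycle.

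(b) A positive closed transversal has positive mass for every nonzero invariant measure, because such measures have full support. If it is simple, it does not separate $V$, so its class is indivisible. The conditions are therefore necessary.

Let $c$ satisfy them, and lift it to $H_1(V^*,\mathbb Z)$. Let $C_k\subset H^1(V^*,\mathbb R)$ be the cone of classes that are nonnegative on $F_k^+$. A class $\varphi\in\bigcap C_k$ is nonnegative on $S_x$. The leaves are lines, so the stabilizer of $x$ is trivial, and $gx\mapsto\varphi(g)$ is a nondecreasing function on a dense orbit. Its increments define an invariant transverse measure. This measure has no atoms, since the orbit of an atom would give infinite mass to an interval. Its class agrees with $\varphi$ on $S_x$, and hence on $G$.

So $c$ is positive on $\bigcap C_k\setminus\{0\}$. By compactness it is positive on $C_k\setminus\{0\}$ for large $k$, which means that its coordinates are positive. Thus $c\in H_1(V,\mathbb Z)$ is represented by a family of disjoint simple positive transversals. Choose such a family $\gamma=\gamma_1\cup\dots\cup\gamma_r$ with the least $r$.

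Orient the leaves. We claim that the two outgoing separatrices of each saddle first meet $\gamma$ on the same component. Suppose not, and push the two strands back along these separatrices until they are close to the saddle. Choose coordinates there with $\eta=d(uv)$ and with these separatrices on the $u$-axis. One strand runs from quadrant IV to I, the other from II to III. Replace them by strands from IV to III and from II to I. The new strands are disjoint positive transversals, and the class in $H_1(V,\mathbb Z)$ is unchanged. But two components have merged, contrary to the choice of $r$.

Consider the first return map to $\gamma$ along the leaves. Its two one-sided limits at a discontinuity are the first hits of the two outgoing separatrices of one saddle. By the claim they lie on the same component. So the return map sends each $\gamma_i$ into a single component $\gamma_{\kappa(i)}$. It is onto up to finitely many points, so $\kappa$ is a permutation. By minimality $\kappa$ is a single cycle.

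The leaf segments from $\gamma_i$ to $\gamma_{\kappa(i)}$ sweep out a homology between these curves. Hence $c=r[\gamma_1]$. Since $c$ is indivisible, $r=1$. The theorem is proved.

**Problem.** Theorems 1 and 4 do not cover minimal foliations that branch in one direction only. Are they determined by the classes of their closed transversals? Theorem 5 shows that they are determined by the semigroup.
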